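\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Local lens rigidity for surfaces with concave boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a smooth Riemannian surface near a strictly concave boundary point whose tangent geodesic has no conjugate points and exits transversally in both directions.
We prove that, among such surfaces, the lens data of the nearby geodesics determine the metric in a neighborhood of the point.
No analyticity is required, and the rest of the surface may have conjugate points and an arbitrary trapped set.
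\end{abstract}

\maketitle

\section{Introduction}

The \emph{lens data} of a compact Riemannian surface $(M,g)$ with boundary record, for each unit vector $v$ on $\partial M$ pointing strictly inward, the time $\tau(v)\in(0,\infty]$ at which its geodesic first returns to $\partial M$, and the velocity at that time when $\tau(v)$ is finite. All our surfaces are smooth, connected and oriented. To compare $(M,g)$ with $(M',g')$, we identify the boundaries by an orientation-preserving isometry, and we identify unit vectors on them by their angle with the boundary.

The \emph{lens rigidity problem} asks whether these data determine the metric up to isometry. Pestov--Uhlmann \cite{PU} showed that they do for \emph{simple} surfaces, meaning non-trapping surfaces with strictly convex boundary and no conjugate points. Guillarmou--Mazzucchelli--Tzou \cite{GMT} removed the convexity assumption. Trapped geodesics are allowed in work of Croke--Herreros \cite{CH} on special cylinders and M\"obius bands, and in work of Guillarmou \cite{Gui} and Erchenko--Lefeuvre \cite{EL}, where the boundary is strictly convex and the trapped set is hyperbolic.

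The \emph{local} problem asks whether the geodesics that are almost tangent to $\partial M$ at $x_0$ determine the metric near $x_0$. At a strictly convex point, this was proved by Stefanov--Uhlmann--Vasy \cite{SUV} in dimension at least $3$, and recently by Stefanov \cite{St} for surfaces. There the geodesics involved are short and stay near $x_0$. At a concave point they are long, and they cross a part of $M$ about which nothing is known. Stefanov--Uhlmann \cite{SU} showed that, under a non-conjugacy assumption, they still determine the Taylor series of the metric at $x_0$. This settles the question for real-analytic metrics. For smooth metrics it has, to our knowledge, remained open.

In this paper, we solve it for surfaces. Call a strictly concave point $x_0\in\partial M$ \emph{regular} if the geodesic tangent to $\partial M$ at $x_0$, followed in both directions until it next meets $\partial M$, is a finite segment $\gamma:[0,L]\to M$ transverse to $\partial M$ at both ends.

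\begin{thm}\label{thm:local}
Let $x_0$ be a regular point of $(M,g)$ with tangent segment $\gamma$. Suppose the lens data of $(M,g)$ and $(M',g')$ agree near the two vectors $\dot\gamma(0)$ and $-\dot\gamma(L)$. Let $\gamma':[0,L]\to M'$ be the geodesic with initial vector $\dot\gamma(0)$, and assume that neither $\gamma$ nor $\gamma'$ has conjugate points. Then there is an isometry from a neighborhood of $x_0$ in $M$ to a neighborhood of $x_0$ in $M'$ which is the identity on the boundary.
\end{thm}

The geodesic $\gamma'$ exists on $[0,L]$ because it is a limit of geodesics in $M'$ whose lengths tend to $L$.

The same argument continues the isometry into the interior until a trapped geodesic stops it. We say that a geodesic \emph{supports} a closed set $K\subset M$ if it is tangent, at some $y\in K$, to a smooth curve (in an extension of $M$) which locally has $K$ on one side.

\begin{thm}\label{thm:global}
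Let $(M,g)$ and $(M',g')$ be compact surfaces without conjugate points and with the same lens data, and suppose $\partial M$ is nonempty and strictly concave. Then there are a compact set $K\subset M$ and an isometric immersion $\psi:M\setminus K\to M'$, equal to the identity on $\partial M\setminus K$, such that:
\begin{enumerate}
\item $K\cap\partial M$ is nowhere dense in $\partial M$;
\item every geodesic supporting $K$ stays in $M$ for all positive or for all negative times;
\item if $K$ has empty interior, then $K$ is empty and $\psi$ is an isometry onto $M'$.
\end{enumerate}
\end{thm}

\begin{rem}
Theorem \ref{thm:global} applies to any closed surface without conjugate points from which finitely many disjoint strictly convex discs have been removed. The trapped set need not be hyperbolic or have measure zero. By (2), the set $K$ misses every collar of $\partial M$ foliated by curves whose tangent geodesics leave $M$ in both directions. We do not prove that $K$ is always empty, so global lens rigidity with arbitrary trapping is not settled here.
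\end{rem}

\begin{rem}
Some hypothesis on the tangent geodesic is needed in Theorem \ref{thm:local}. For $h$ smooth, odd and supported in $[-c,c]\subset(-1,1)$, with $|h|<1$, all geodesics of the metric $(1+h(\cos r))^2dr^2+\sin^2r\,d\phi^2$ on $S^2$ are closed of length $2\pi$ \cite[Chapter 4]{Besse}. The cap $\{\cos r\ge c\}$ is round, so the lens data of the concave surface $\{\cos r\le c\}$ do not depend on $h$. Its curvature near the boundary does.
\end{rem}

\subsection*{Strategy of the proof}
We use first integrals of the geodesic flow that are holomorphic in the angle. These go back to \cite{PU}, and Bohr--Paternain \cite{BP} interpret them as holomorphic functions on a complex surface. Like Stefanov \cite{St}, we use them to show that geodesics through a common point correspond to geodesics through a common point.

The main task is to show that a holomorphic first integral of $g'$, transported to $M$, is holomorphic near $x_0$. We know this over the boundary, and in particular at the two ends of $\gamma$. The edge-of-the-wedge theorem carries the information across the unknown region, but only for directions close to that of $\gamma$. A duality argument in the style of Holmgren then reaches all directions. Both steps rest on an explicit first integral vanishing exactly on the geodesics through a given point. For the linear problem, a reduction to local statements on the unit tangent bundle is also the approach of \cite{TT}.

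Section \ref{sec:setup} states the continuation result behind both theorems. Section \ref{sec:integrals} constructs the first integrals, Section \ref{sec:cont} proves the continuation result, and Section \ref{sec:lens} applies it to lens data.

\section{Setup and the continuation statement}\label{sec:setup}

Let $N$ be a Riemannian surface. We write $\pi:SN\to N$ for its unit tangent bundle, $X$ for the geodesic vector field, $\varphi_t$ for the geodesic flow, and $\alpha$ for the contact form. A prime marks the same objects on a second surface. In isothermal coordinates $z=x_1+ix_2$, where $g=e^{2\lambda}|dz|^2$ and $\theta$ is the angle from $\partial_1$,
\begin{equation}\label{eq:X}
X=e^{-\lambda}\big(\cos\theta\,\partial_1+\sin\theta\,\partial_2+\beta\,\partial_\theta\big),
\qquad \beta=\cos\theta\,\partial_2\lambda-\sin\theta\,\partial_1\lambda.
\end{equation}
A \emph{first integral} is a function $u$ with $Xu=0$. By \eqref{eq:X}, this is equivalent to
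\begin{equation}\label{eq:div}
\partial_1(e^\lambda u\cos\theta)+\partial_2(e^\lambda u\sin\theta)+\partial_\theta(e^\lambda\beta u)=0.
\end{equation}

Write $u=\sum_k u_k(x)e^{ikθ}$. We call $u$ \emph{holomorphic} over a set if $u_k=0$ there for all $k<0$, and \emph{even} if $u(x,-v)=u(x,v)$. A smooth even holomorphic function extends to $\Im\theta\ge0$. The extension is smooth in $x$ and in $\mu=e^{2i\theta}$ on the closed unit disc, and holomorphic in $\mu$. Equations such as $Xu=0$ remain valid for complex $\theta$. If $u$ is a holomorphic first integral, then the coefficient of $e^{-i\theta}$ in $Xu=0$ gives $\partial_{\bar z}u_0=0$.

We quote two results. The first provides holomorphic integrating factors. Throughout, we regard $1$-forms as functions on the unit tangent bundle.

\begin{thm}[{\cite{SaU}, \cite[Theorem 4.1]{PSU}}]\label{thm:hif}
Let $D$ be a simple surface and let $a$ be a smooth complex $1$-form on $D$. Then there is a holomorphic $\omega\in C^\infty(SD)$ with $X\omega=-a$.
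\end{thm}

Since $X$ reverses parity, we may take $\omega$ even. The pairs $(\omega,a)$ of this kind form a Fr\'echet space, and $(\omega,a)\mapsto a$ is onto. By the open mapping theorem, $\omega$ can be taken arbitrarily $C^1$-small if $a$ is sufficiently $C^\infty$-small.

The second is the edge-of-the-wedge theorem of Airapetyan--Henkin. Let $E\subset\C^2$ be a smooth totally real surface, let $e\in E$, and let $\rho$ be a local defining map for $E$ with values in $\C^2/T_eE$ whose differential at $e$ is the projection.

\begin{thm}[\cite{AH,Tu}]\label{thm:edge}
Let $E_0,E_1\subset\C^2$ be smooth $3$-manifolds with boundary $E$ near $e$, whose inward directions $\xi_0,\xi_1\in\C^2/T_eE$ are linearly independent. Let $\xi=c_0\xi_0+c_1\xi_1$ with $c_0,c_1>0$. Suppose $u\in C(E)$ has a continuous CR extension to each $E_j$. Then there are a neighborhood $O$ of $e$ and an open cone $\Gamma\ni\xi$ such that $u$ extends holomorphically to $O\cap\rho^{-1}(\Gamma)$, continuously up to $E$.
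\end{thm}

Both of our theorems will follow from the next statement.

\begin{prop}\label{prop:main}
Let $\gamma:[0,L]\to N$ and $\gamma':[0,L]\to N'$ be unit speed geodesics without conjugate points in surfaces without boundary. Let $0<t_0<L$, $y=\gamma(t_0)$ and $v_*=\dot\gamma(t_0)$. Let $\Phi$ be a smooth map from a neighborhood of $\dot\gamma([0,L])$ to $SN'$ with
\[
\Phi(\dot\gamma(t))=\dot\gamma'(t),\qquad d\Phi(X)=X',\qquad \Phi^*\alpha'=\alpha.
\]
Assume the following.
\begin{enumerate}
\item[(a)] There are curves $\Sigma_0\ni\gamma(0)$ and $\Sigma_1\ni\gamma(L)$, transverse to $\gamma$, such that for each $x\in\Sigma_j$, the map $\Phi$ agrees on the vectors at $x$ close to $\dot\gamma$ with an orientation-preserving isometry from $T_xN$ to a tangent plane of $N'$.
\item[(b)] There is a smooth curve tangent to $\gamma$ at $y$, and an orientation-preserving isometric immersion $\psi:U^-\to N'$ of one of its two open sides near $y$, such that $\Phi=d\psi$ on the vectors over $U^-$ close to $v_*$.
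\end{enumerate}
Then there is an orientation-preserving isometry $\chi$ from a neighborhood of $y$ into $N'$ such that $\Phi=d\chi$ near $v_*$. In particular, $\chi=\psi$ on $U^-$ near $y$.
\end{prop}

\section{Constructing first integrals}\label{sec:integrals}

To apply Theorem \ref{thm:hif}, we first place a geodesic segment inside a simple surface.

\begin{lem}\label{lem:thin}
Let $\gamma:[0,L]\to N$ have no conjugate points. Then $\gamma$ lifts to the interior of a simple surface $D$ isometrically immersed in $N$.
\end{lem}

\begin{proof}
Extend $\gamma$, without conjugate points, to a compact interval $I$ containing $[0,L]$ in its interior. In Fermi coordinates the pulled-back metric is $f^2dt^2+dn^2$, where $f=1-k(t)n^2/2+O(n^3)$ and $k$ is the curvature along $\gamma$. Let $b>0$ solve $b''+kb=0$ on $I$. Put $s=\int b^{-2}dt$ and $q=n/b$. Normalize $s$ and choose $R$ so that $s([0,L])\subset(-R,R)$ and $[-R,R]$ lies in the interior of $s(I)$. We take
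\[
D=\{r\le R^2\},\qquad r=s^2+q^2/\eps^2,
\]
with $\eps$ small.

Along a unit speed geodesic in $D$, put $Q=\dot s^2+\dot q^2/\eps^2>0$. Then $n=O(\eps)$, $\dot t=O(\sqrt Q)$ and $\dot n=O(\eps\sqrt Q)$. The geodesic equations
\[
\ddot n=ff_n\dot t^2,\qquad \ddot t=-(f_t/f)\dot t^2-2(f_n/f)\dot t\dot n
\]
give $\ddot t=O(\eps^2Q)$ and $\ddot n+kn\dot t^2=O(\eps^2Q)$. Set $PF=\ddot F+2(b'/b)\dot t\dot F$. Then $Ps=b^{-2}\ddot t$ and $bPq=\ddot n+kn\dot t^2-b'q\ddot t$ are both $O(\eps^2Q)$. Therefore
\[
Pr=2Q+2sPs+2\eps^{-2}qPq=(2+O(\eps))Q>0.
\]
So $\ddot r>0$ whenever $\dot r=0$. This shows that $\partial D$ is strictly convex. It also shows that $D$ is non-trapping, since $r$ cannot attain a maximum on a compact invariant set.

Finally, suppose there are segments with conjugate endpoints in $D$ for a sequence $\eps\to0$. Their lengths are bounded below. On them $n$ and $\ddot n$ are $O(\eps)$, hence so is $\dot n$, and $t$ is monotone with $|\dot t|\to1$. A subsequence converges to a subsegment of $\gamma|_I$ with conjugate endpoints, which is a contradiction.
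\end{proof}

Let $D$ be simple. For an interior point $p$, let $\Lambda_p\subset SD$ be the set of vectors whose geodesic passes through $p$.

\begin{lem}\label{lem:darboux}
There are real $1$-forms $\ell_p$ and $a_p$ on $D$, depending smoothly on $p$, such that $\Lambda_p=\{\ell_p=0\}$, the differential of $\ell_p\in C^\infty(SD)$ does not vanish on $\Lambda_p$, and
\[
X\ell_p=a_p\ell_p.
\]
\end{lem}

\begin{proof}
The map $Y=\exp_p^{-1}$ embeds a slightly larger simple surface in $T_pD$. Put
\begin{equation}\label{eq:ell}
\ell_p(x,v)=\det\big(Y(x),dY(v)\big).
\end{equation}
Its zero set is $\Lambda_p$. Varying $Y(x)$ with the direction of $dY(v)$ fixed shows that its differential is nonzero there. As $\Lambda_p$ is invariant, $X\ell_p$ vanishes on it. So $a_p=X\ell_p/\ell_p$ is smooth, jointly in $(p,x,v)$.

Now $X\ell_p=\nabla\ell_p(v,v)$ is a quadratic form in $v$. For $x\ne p$, it vanishes on the kernel of the nonzero linear form $\ell_p(x,\cdot)$, so the quotient $a_p$ is linear in $v$. By continuity, this also holds at $x=p$.
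\end{proof}

Fix global isothermal coordinates on $D$. By \eqref{eq:X}, the function $X\theta$ is a $1$-form. Theorem \ref{thm:hif} gives even holomorphic functions with $X\omega_p=-a_p$ and $X\omega_*=-iX\theta$. Then
\begin{equation}\label{eq:zeta}
\zeta_p=\ell_p\,e^{\omega_p}\qquad\text{and}\qquad w_p=e^{i\theta+\omega_*}\zeta_p
\end{equation}
are first integrals, and $w_p$ is even and holomorphic. Its zero mode is $(\ell_p)_{-1}$ times a nonvanishing function. By \eqref{eq:ell}, the holomorphic function $(w_p)_0$ therefore has a simple zero at $p$.

\section{Continuing the isometry}\label{sec:cont}

In this section, we prove Proposition \ref{prop:main}. By Lemma \ref{lem:thin}, we may lift all the data to simple surfaces $D\supset\gamma$ and $D'\supset\gamma'$. Choose isothermal coordinates on $D$ in which $y=0$, $\lambda(0)=0$, and $v_*$ has angle $\theta=0$. After shrinking $U^-$, we may assume it is given near $y$ by $x_2<-\kappa x_1^2$ for some $\kappa>0$.

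We first extend $\Phi$ to all directions near $y$. Fix a small $\eps>0$. For $|\theta|<2\eps$, keep $\Phi$ as it is and set $\Phi(-v)=-\Phi(v)$. For $|\sin\theta|>\sin\eps$, set
\[
\Phi(v)=\varphi'_{-t}\big(d\psi(\varphi_tv)\big),\qquad t=-t_1\operatorname{sign}(\sin\theta).
\]
Here $t_1>0$ is small, and $v$ is based in a much smaller disc $U$ about $y$. Then $\varphi_tv$ lies over $U^-$, and $x_2+\kappa x_1^2$ is strictly monotone along the orbit of $v$ for times in $[-t_1,t_1]$. The two definitions agree on the overlap by (b). We obtain a smooth map $\Phi:SU\to SD'$ which commutes with $v\mapsto-v$, satisfies $d\Phi(X)=X'$ and $\Phi^*\alpha'=\alpha$, and equals $d\psi$ over $U\cap U^-$.

Let $\mathcal A'$ be the Fr\'echet space of smooth even holomorphic first integrals on $SD'$. Fix $w\in\mathcal A'$ and put
\[
u=w\circ\Phi.
\]
This is a smooth first integral, defined on $SU$ and near $\dot\gamma([0,L])$. On $SU$ it is even, and it is holomorphic over $U\cap U^-$.

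\subsection{Directions close to the tangent}

\begin{lem}\label{lem:tangent}
For some $\theta_0>0$ and all $x$ near $y$, the function $u$ extends continuously to $\{|\theta|<\theta_0,\ \Im\theta\ge0\}$. Where $\Im\theta>0$, the extension is smooth, holomorphic in $\theta$, and satisfies $Xu=0$.
\end{lem}

\begin{proof}
Let $G$ be the surface of oriented geodesics of $D$ close to $\gamma$. First integrals are functions on $G$, and $T_\gamma G$ is the space of scalar normal Jacobi fields along $\gamma$. The vector $\partial_\theta$ at $\dot\gamma(t)$ corresponds to the field $J_t$ with $J_t(t)=0$ and $\dot J_t(t)=1$.

Since $\gamma$ has no conjugate points, $J_t(t')$ has the sign of $t'-t$. So $J_0$ and $J_L$ form a basis, and evaluating at $L$ and at $0$ shows that
\begin{equation}\label{eq:cone}
J_{t_0}=c_0J_0+c_1J_L\qquad\text{with } c_0,c_1>0.
\end{equation}

Let $W=(w_{\gamma(0)},w_{\gamma(L)})$, built from \eqref{eq:zeta} on $D$. By Lemma \ref{lem:darboux}, the differentials of its components at $\gamma$ are nonzero complex multiples of real covectors, whose kernels are spanned by $J_0$ and $J_L$ respectively. Hence $dW:T_\gamma G\otimes\C\to\C^2$ is an isomorphism. So $W$ embeds a neighborhood of $\gamma$ in $G$ as a totally real surface $E$, and $J\mapsto i\,dW(J)$ identifies $T_\gamma G$ with its normal space at $e=W(\gamma)$. We regard $u$ as a function on $E$.

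For real $\theta$ and small $r\ge0$, we have
\begin{equation}\label{eq:taylor}
W(x,\theta+ir)=W(x,\theta)+ir\,\partial_\theta W(x,\theta)+O(r^2).
\end{equation}
The vectors over $\Sigma_j$ close to $\dot\gamma$ parametrize $G$. Thus $(x,\theta,r)\mapsto W(x,\theta+ir)$, for $x\in\Sigma_j$, parametrizes a $3$-manifold $E_j$ with boundary $E$. The inward directions of $E_0$ and $E_1$ are $J_0$ and $J_L$. Each $E_j$ is foliated by the complex curves on which $x$ is constant, so its CR functions are those that are holomorphic in $\theta$. By (a), over $\Sigma_j$ we have $u(x,\theta)=w(x',\theta+c)$, where $x'$ and the real number $c$ depend smoothly on $x$ alone. Since $w$ is holomorphic, $u$ has a continuous CR extension to $E_j$.

By \eqref{eq:cone} and Theorem \ref{thm:edge}, $u$ has a holomorphic extension $\hat u$ to a wedge whose cone contains $J_{t_0}$. By \eqref{eq:taylor},
\[
\rho\big(W(x,\theta+ir)\big)=r\big(J_{t_0}+o(1)\big)\qquad\text{as }(x,\theta,r)\to(y,0,0).
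\]
So these points lie in the wedge when $r>0$, and $\hat u\circ W$ is the required extension.
\end{proof}

\subsection{The remaining directions}

\begin{lem}\label{lem:all}
The function $u$ is holomorphic over a neighborhood of $y$.
\end{lem}

\begin{proof}
We use the variable $m=\cot\theta$, for which $\mu=(m+i)/(m-i)$. The disc $|\mu|<1$ becomes the half-plane $\Im m<0$, and the direction of $\gamma$ becomes $m=\infty$. By Lemma \ref{lem:tangent}, there is $R>1$ such that, for $x$ near $y$, the function $u$ extends to $\{|m|>R/2,\ \Im m\le0\}$. Let
\[
\Delta=\{|m|\le R,\ \Im m\le0\}.
\]
Then $u(x,\cdot)$ is defined on $\partial\Delta$. Let $A(\Delta)$ be the algebra of continuous functions on $\Delta$ that are holomorphic in its interior. We will show that $u(x,\cdot)\,dm$ annihilates $A(\Delta)$.

\smallskip
\textbf{Step 1: test functions.}
By the observation after Theorem \ref{thm:hif}, we may choose the factors in \eqref{eq:zeta} on $D$ so that $\omega_p\to\omega_y$ in $C^1(SD)$ as $p\to y$. By the maximum principle, $\omega_p-\omega_y$ and its $m$-derivative then tend to zero uniformly on $D\times\Delta$.

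Take $q\ne y$ on $\gamma$, and $q'\ne y$ on the geodesic perpendicular to $\gamma$ at $y$. Over $y$ we have $\ell_q=c\sin\theta$ and $\ell_{q'}=c'\cos\theta$, with $c,c'\ne0$. Define the first integrals
\[
\nu=\frac{c\,\zeta_{q'}}{c'\zeta_q},\qquad h_p=\frac{c\,\zeta_p}{\zeta_q}.
\]
Over $y$, we have $\nu=m\,e^{\omega_{q'}-\omega_q}$. Fix $q$ and $q'$ close enough to $y$, and then a small enough disc $B$ about $y$, that on $B\times\Delta$
\begin{equation}\label{eq:choices}
\ell_q/\sin\theta\ne0,\qquad \Re\partial_m\nu>0,\qquad |\omega_p-\omega_q|\le\tfrac18\quad\text{for all }p\in B.
\end{equation}
For each $x\in B$, the functions $\nu$, $h_p$ and $Z=(\zeta_q/\sin\theta)^{-3}$ belong to $A(\Delta)$, and $Z$ has no zeros. Since $\Delta$ is convex, $\Re\partial_m\nu>0$ implies that $\nu(x,\cdot)$ is injective on $\Delta$. By Mergelyan's theorem, the polynomials in $\nu(x,\cdot)$ are dense in $A(\Delta)$.

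\smallskip
\textbf{Step 2: a conservation law.}
For $p\in B$, an integer $j\ge0$ and $T>0$, put $H=\nu^je^{-Th_p^2}$. Define a continuous complex vector field on $B$ by
\[
V(x)=e^{\lambda(x)}\oint_{\partial\Delta}(m,1)\,uHZ\,dm.
\]
Since $dm=-d\theta/\sin^2\theta$, this is, up to sign, the integral of $e^\lambda(\cos\theta,\sin\theta)\,uH\zeta_q^{-3}\,d\theta$ over a path that is closed modulo $\pi$.

The function $uH\zeta_q^{-3}$ is an odd first integral, so it satisfies \eqref{eq:div}, and every term there is $\pi$-periodic. Integrate \eqref{eq:div} along the real part of the path and along compact subarcs of its non-real part. As these subarcs exhaust the arc, the endpoint terms cancel, because $u$ is continuous. Hence $\operatorname{div}V=0$ in the sense of distributions.

Over $B\cap U^-$, the function $u$ extends to the whole half-plane. This extension agrees with the one from Lemma \ref{lem:tangent}, since they have the same boundary values on an interval. Cauchy's theorem gives $V=0$ on $B\cap U^-$.

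Let $\delta$ be small and $|b|<\kappa\delta^2$, and consider the arc
\[
\sigma(t)=(t,\,b-2\kappa t^2),\qquad |t|\le\delta.
\]
The straight segment joining its endpoints lies in $U^-$. So the flux of $V$ through $\sigma$ vanishes:
\begin{equation}\label{eq:flux}
\int_{-\delta}^{\delta}\oint_{\partial\Delta}(1+4\kappa tm)\,\big(e^\lambda u\,\nu^jZ\,e^{-Th_p^2}\big)(\sigma(t),m)\,dm\,dt=0.
\end{equation}

\smallskip
\textbf{Step 3: concentrating on one fiber.}
We use the Gaussian as in Baouendi--Treves \cite{BT}. Take $p=\sigma(t_*)$ with $|t_*|<\delta$. By \eqref{eq:ell}, the quotient $\ell_p(\sigma(t),\theta)/(t-t_*)$ is a linear form in $(\cos\theta,\sin\theta)$ depending smoothly on $t$. As $\delta\to0$, it tends to $\sin\theta$, uniformly in $t$, $t_*$ and $b$. Likewise $\ell_q(\sigma(t),\theta)$ tends to $c\sin\theta$. By \eqref{eq:choices}, for $\delta$ small we therefore have
\[
h_p(\sigma(t),m)=(t-t_*)F(t,m),\qquad |F-1|\le\tfrac14\quad\text{on }[-\delta,\delta]\times\Delta,
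\]
where $F$ is continuous and $F(t,\cdot)\in A(\Delta)$. In particular, $\Re F^2$ has a positive lower bound. We also require $4\kappa\delta R<1$.

Multiply \eqref{eq:flux} by $\sqrt T$ and let $T\to\infty$. By dominated convergence,
\[
\oint_{\partial\Delta}u(p,m)\,\nu(p,m)^j\,\frac{(1+4\kappa t_*m)Z(p,m)}{F(t_*,m)}\,dm=0\qquad(j\ge0).
\]
The fraction is invertible in $A(\Delta)$. By Step 1, $u(p,\cdot)\,dm$ annihilates $A(\Delta)$.

Apply this to $\mu^k(m-i)^{-2}$ for $k\ge0$. Since $u(p,\cdot)$ is bounded and holomorphic in the part of the half-plane outside $\Delta$, we may replace $\partial\Delta$ by the real axis. This gives $\oint_{|\mu|=1}u\,\mu^k\,d\mu=0$ for all $k\ge0$, so $u$ is holomorphic over $p$. As $b$ and $t_*$ vary, the points $p$ fill a neighborhood of $y$.
\end{proof}

\subsection{Recovering the points}

\begin{proof}[Proof of Proposition \ref{prop:main}]
For each large integer $j$, the set of $w\in\mathcal A'$ such that $w\circ\Phi$ is holomorphic over $\{|x|<1/j\}$ is a closed subspace. By Lemma \ref{lem:all}, these subspaces cover $\mathcal A'$. By Baire's theorem, one of them is all of $\mathcal A'$. So we may shrink the disc $U$ and assume that $w\circ\Phi$ is holomorphic over $U$ for every $w\in\mathcal A'$.

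From now on, $\ell_p$ and $w_p$ refer to $D'$. Let $y'=\gamma'(t_0)$. The function $z'=(w_{y'})_0$ is a holomorphic coordinate centered at $y'$. The holomorphic function $(w_{y'}\circ\Phi)_0$ equals $z'\circ\psi$ on $U\cap U^-$, and so it vanishes at $y$. After shrinking $U$, define $\chi:U\to D'$ by $z'\circ\chi=(w_{y'}\circ\Phi)_0$. Then $\chi$ is holomorphic and equals $\psi$ on $U\cap U^-$. By the identity theorem,
\begin{equation}\label{eq:zero}
(w\circ\Phi)_0=w_0\circ\chi\qquad\text{for all }w\in\mathcal A'.
\end{equation}

Fix $x\in U$ and put $p=\chi(x)$. By \eqref{eq:zero}, the even function $w_p\circ\Phi$ on $S_xD$ has only Fourier modes $k\ge2$. The function $e^{i\theta'}\circ\Phi$ has degree one on each fiber over $U^-$, hence on each fiber over $U$. So \eqref{eq:zeta} gives
\[
w_p\circ\Phi=(\ell_p\circ\Phi)\,e^{i\theta}e^{f}\qquad\text{on }S_xD,
\]
for some smooth complex function $f$ on the circle. Write $f=f^++f^{\mathrm{re}}$, where $f^{\mathrm{re}}=2\Re\sum_{k<0}f_ke^{ik\theta}$ is real and $f^+$ is holomorphic. Then
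\[
(\ell_p\circ\Phi)\,e^{f^{\mathrm{re}}}=e^{-i\theta}e^{-f^+}(w_p\circ\Phi)
\]
is real and has only positive modes. It must vanish. Hence $\Phi(S_xD)\subset\Lambda_{\chi(x)}$.

Since $D'$ is simple, there is thus a unique smooth function $t$ on $SU$ such that $\Psi(v)=\varphi'_{t(v)}\Phi(v)$ is based at $\chi(\pi v)$. We have $\Psi^*\alpha'=\alpha+dt$. As $\Psi$ maps fibers into fibers, and both contact forms vanish on fibers, $t$ is a function on $U$. From $d\Psi(X)=(1+dt(v))X'$ we get
\[
d\chi(v)=(1+dt(v))\,\Psi(v).
\]
Comparing the norms for $v$ and $-v$ gives $dt=0$. Since $t=0$ on $U\cap U^-$, we conclude that $t=0$ and $\Phi=d\chi$. In particular, $\chi$ is a local isometry.
\end{proof}

\section{From lens data to isometries}\label{sec:lens}

\subsection{The local theorem}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Extend $M$ and $M'$ to surfaces $N$ and $N'$ without boundary. Let $x_0=\gamma(t_0)$ and $v_*=\dot\gamma(t_0)$. Define $\Phi$ near $\dot\gamma([0,L])$ by $\Phi(\varphi_tv)=\varphi'_tv$, where $v$ runs over the boundary vectors near $\dot\gamma(0)$. The form $\Phi^*\alpha'-\alpha$ is flow-invariant. It vanishes on $X$ and on the tangent spaces of this transversal, so it is zero.

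By strict concavity, every boundary vector near $v_*$ that points strictly outward is the first exit of a geodesic entering near $\dot\gamma(0)$. Equality of the lens data shows that $\Phi$ is the identity on these vectors.

We claim that $g$ and $g'$ have the same Taylor series along $\partial M$ near $x_0$. This is the boundary determination of \cite{SU}, and we include a short proof in our setting. In boundary normal coordinates, write $g=f^2ds^2+dn^2$ and $g'=\tilde f^2ds^2+dn^2$, where $n\ge0$ in the surface and $f=\tilde f=1$ at $n=0$. Choose $s$ so that $v_*=\partial_s$, and measure $\theta$ from $\partial_s$ towards $\partial_n$. Then
\[
X=f^{-1}\cos\theta\,\partial_s+\sin\theta\,\partial_n+(f_n/f)\cos\theta\,\partial_\theta,
\]
and similarly for $X'$. Let $w$ be a smooth first integral of $X'$ near $v_*$ with $\partial_\theta w\ne0$, and put $F=w\circ\Phi-w$ in these coordinates. Then $XF=(X'-X)w$, and $F=0$ when $n=0$ and $\theta\le0$.

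Suppose that, for some $k\ge1$ and for $\theta\le0$,
\[
f-\tilde f=n^kb(s)+O(n^{k+1}),\qquad F=n^kc(s,\theta)+O(n^{k+1}).
\]
The terms of order $n^{k-1}$ in $XF=(X'-X)w$ give $c\sin\theta=-b\cos\theta\,\partial_\theta w$. Setting $\theta=0$ gives $b=0$, and then $c=0$. The claim follows by induction.

We may therefore choose the two extensions to agree on $U^-=\{n<0\}$ near $x_0$. Let $\psi$ be the identity in these coordinates. An orbit that passes over $U^-$ close to $v_*$ has entered $U^-$ through a vector at which $\Phi$ is the identity. So $\Phi$ is the identity along this orbit until it re-enters $M$. This proves condition (b) of Proposition \ref{prop:main}.

It remains to check that $\Phi$ is the identity on the boundary vectors near $\dot\gamma(L)$. For orbits that miss the boundary near $x_0$, this follows from the lens data near $\dot\gamma(0)$. For orbits that pass over $U^-$, it follows from the previous paragraph and the lens data near $-\dot\gamma(L)$. For tangent orbits, it follows by continuity. So (a) holds with $\Sigma_0,\Sigma_1\subset\partial M$.

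Proposition \ref{prop:main} gives an isometry near $x_0$ that extends $\psi$. It fixes the boundary and maps $M$ to $M'$ near $x_0$.
\end{proof}

\subsection{Surfaces without conjugate points}

The next lemma uses the divergence of Jacobi fields, which goes back to Green \cite{Green}.

\begin{lem}\label{lem:dense}
If $M$ has no conjugate points and $\partial M$ is strictly concave, then the regular points are dense in $\partial M$.
\end{lem}

\begin{proof}
Parametrize a compact boundary arc by arclength $s\in I$, and let $t\mapsto F(s,t)$ be its forward tangent geodesic in an extension $N$ of $M$. The pulled-back metric is $(dt+ds)^2+J^2ds^2$, where $J(s,\cdot)$ is a Jacobi field with $J(s,0)=0$ and $\partial_tJ(s,0)>0$.

Suppose all these rays stay in $M$. Then $J>0$ for $t>0$, and Riccati comparison gives $|\partial_tJ/J|\le C$ for $t\ge1$. By concavity, each ray extends backward a little in $M$, so it carries a Jacobi field $\tilde J$ that is positive on $[0,\infty)$. The positive function $\tilde J/J$ has derivative $-c/J^2$ with $c>0$. Hence $\int_1^\infty J^{-2}dt<\infty$. Together with the Riccati bound, this gives $J(s,t)\to\infty$ for each $s$.

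Let $s_0$ be the midpoint of $I$. Join $F(s_0,T)$ to a point outside $M$ by a path of length at most $R$, where $R$ does not depend on $T$. Lift it through the local diffeomorphism $F$. The lift satisfies $|t-T|\le R+|I|$. To reach an endpoint of $I$, it would need length at least $e^{-C(R+|I|)}\int J(s,T)\,ds$, with the integral taken over one half of $I$. By Fatou's lemma, this exceeds $R$ for large $T$. So the whole path lifts, and one of the rays leaves $M$. This is a contradiction.

Thus the points whose forward tangent ray leaves $M$ form an open dense set. The same holds for backward rays. Where $F$ is a local diffeomorphism, $F^{-1}(\partial M)$ is a curve, and the tangencies of rays with $\partial M$ are the critical points of its projection to $s$. By Sard's theorem, for almost every $s$, the first contact with $\partial M$ in each direction is transverse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
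By Lemma \ref{lem:dense} and Theorem \ref{thm:local}, the metrics have the same Taylor series in boundary normal coordinates on a dense subset of $\partial M$, hence on all of $\partial M$. So we can attach the same open collar $C$ to both, obtaining smooth surfaces $N=M\sqcup C$ and $N'=M'\sqcup C$.

If $v$ and $\varphi_tv$ both lie over $C$, then
\begin{equation}\label{eq:collar}
\varphi'_tv=\varphi_tv.
\end{equation}
For segments transverse to $\partial M$, this follows from the lens data. These segments are dense by Sard's theorem. The general case follows by taking limits, since the approximating $g'$-geodesics stay in a compact subset of $N'$. The same holds with the two surfaces exchanged.

Let $\mathcal G\subset SN$ be the open set of vectors whose orbit passes over $C$. By \eqref{eq:collar} and its counterpart, the formula $\Phi(\varphi_tv)=\varphi'_tv$ for $v\in SC$ defines a smooth map $\Phi:\mathcal G\to SN'$. It commutes with the flows and with $v\mapsto-v$, preserves the contact forms, and takes vectors over $M$ to vectors over $M'$. Every fiber meets $\mathcal G$, as one sees from a shortest path to the boundary.

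Let $\Omega$ be the set of points having a neighborhood $U$ and an orientation-preserving isometric immersion $\psi:U\to N'$ with $\Phi=d\psi$ on $\mathcal G\cap SU$. Such a map $\psi$ is determined by $\Phi$, so these maps glue to one map $\psi:\Omega\to N'$. The open set $\Omega$ contains $C$, where $\psi$ is the identity. Put $K=N\setminus\Omega$.

Suppose a geodesic supports $K$ at $y$ and leaves $M$ in both directions. Its maximal segment in $M$ through $y$ has no conjugate points, and neither does the corresponding segment in $M'$. The same is true of a slightly longer segment with both ends in $C$. Proposition \ref{prop:main} applies, with $\Sigma_0,\Sigma_1\subset C$ and $U^-\subset\Omega$. It gives an isometry $\chi$ near $y$ with $\Phi=d\chi$ near $\pm v_*$. Every other direction at a point close enough to $y$ reaches $U^-$, forward or backward, within the domain of $\chi$. So $\Phi=d\chi$ on all vectors of $\mathcal G$ based near $y$. This means $y\in\Omega$, a contradiction. We have proved (2), and (1) follows from (2) and Lemma \ref{lem:dense}.

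Finally, suppose $\Omega$ is dense. Near any point, choose a smooth unit vector field $\xi$ with values in $\mathcal G$. The smooth map $\pi'\circ\Phi\circ\xi$ equals $\psi$ on $\Omega$. By continuity, it is an orientation-preserving local isometry whose differential agrees with $\Phi$ on $\mathcal G$. So $K$ is empty. Then $\psi:M\to M'$ is a local isometry that takes interior to interior and is the identity on the boundary. It is therefore a covering with one sheet, which proves (3).
\end{proof}

\end{document}
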